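\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\mt}{\widetilde M}
\newcommand{\ft}{\widetilde f}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}

\title[Partial hyperbolicity in the identity class: a short proof]
{Partially hyperbolic diffeomorphisms homotopic to the identity on Seifert and
hyperbolic 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

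\begin{abstract}
We give short proofs of two theorems of Barthelm\'e, Fenley, Frankel and Potrie.
A partially hyperbolic diffeomorphism of a closed $3$-manifold has an iterate
which is a discretized Anosov flow if the manifold is Seifert fibered and the map
is homotopic to the identity, or if the manifold is hyperbolic and the map is
dynamically coherent. The proofs rest on height functions and the Morse lemma.
They use neither minimality of the invariant foliations, nor periodic center
leaves, nor transverse pseudo-Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $3$-manifold. A $C^1$ diffeomorphism $f$ of $M$ is
called \emph{partially hyperbolic} when there are continuous $Df$-invariant line
fields with $TM=E^s\oplus E^c\oplus E^u$ and an integer $n\geq 1$ such that, at
every point,
\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\},\qquad
\|Df^n|_{E^u}\|>\max\{1,\|Df^n|_{E^c}\|\}.
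\]
The basic example is the time one map of an Anosov flow. A conjecture of Pujals,
formulated in \cite{BW}, proposed that apart from algebraic examples all
transitive ones arise by letting the time vary. The conjecture fails in general
(see \cite{BGHP}), but its conclusion holds in the two situations considered here.

We use the usual topological version of Anosov flows. Let $\Phi$ be a continuous
flow whose orbits are tangent to a continuous nowhere zero vector field. It is a
\emph{topological Anosov flow} if there are two transverse $2$-dimensional
foliations, with leaves saturated by orbits, such that the first has the following
properties and the second has them with time reversed.
\begin{itemize}
\item Two orbits in one leaf are forward asymptotic, after reparametrization.
\item For some $\varepsilon>0$, two points of an $\varepsilon$-plaque that are not
on the same local orbit have backward orbits which do not stay
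$\varepsilon$-close under any reparametrization.
\end{itemize}
A \emph{discretized Anosov flow} is a partially hyperbolic diffeomorphism
$x\mapsto\Phi_{t(x)}(x)$, with $\Phi$ a topological Anosov flow and
$t\colon M\to(0,\infty)$ continuous.

\subsection{Homotopy and integrability}
A discretized Anosov flow is homotopic to the identity. It is also
\emph{dynamically coherent}, which means that $E^s\oplus E^c$ and $E^c\oplus E^u$
are tangent to invariant foliations. Either property can fail for a general
partially hyperbolic diffeomorphism \cite{BGHP}. Each theorem below assumes one of
them.

\subsection{Results}
The following results were announced by Barthelm\'e, Fenley, Frankel and Potrie in
\cite{BFFP0}, and proved by them in \cite{BFFP1,BFFP2}.

\begin{thmintro}[Seifert manifolds]\label{thmA}
On a closed Seifert fibered $3$-manifold, every partially hyperbolic
diffeomorphism homotopic to the identity is dynamically coherent and has an
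iterate which is a discretized Anosov flow.
\end{thmintro}

\begin{thmintro}[Hyperbolic manifolds]\label{thmB}
On a closed hyperbolic $3$-manifold, every dynamically coherent partially
hyperbolic diffeomorphism has an iterate which is a discretized Anosov flow.
\end{thmintro}

The announcement allows a finite cover in Theorem~\ref{thmA}. We prove the stronger
form given in \cite{BFFP2}. As noted in \cite{BFFP0}, the flow in
Theorem~\ref{thmA} is orbit equivalent to a smooth Anosov flow $\Psi$ by
\cite{Bru}, so the iterate is conjugate to a map $x\mapsto\Psi_{t(x)}(x)$.

The proofs in \cite{BFFP1,BFFP2} establish minimality properties of the invariant
(branching) foliations, study their annular leaves, and compare the coarse
dynamics on periodic center leaves. In hyperbolic manifolds they also use a
regulating pseudo-Anosov flow and index computations along its closed orbits. A
different approach, through the geometry of pairs of transverse foliations, is
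developed by Fenley and Potrie in \cite{FP}. It applies to chain transitive maps in
all isotopy classes (the removal of transitivity is announced there), and its
conclusion is the weaker property of being a collapsed Anosov flow.

Our proof uses no result from these papers. It replaces the steps just listed by
three arguments.
\begin{enumerate}
\item If lifts of $f$ fix all center stable and all center unstable leaves, then
each strong stable leaf is uniformly far from its image. This makes orbits
quasigeodesic inside the leaves, and the Morse lemma yields coherence and the flow
at once (\S\ref{s.key}).
\item If a lift fixes some leaves but not all, the stabilizer of a region of moving
leaves is a free group. A short argument in a tree shows that it cannot be free
(Proposition~\ref{p.notfree}).
\item If $M$ is hyperbolic and no leaf is fixed, some point of $\partial\HH^3$ is
the limit of a backward orbit from every leaf. This is incompatible with the
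backward contraction of unstable arcs (\S\ref{ss.translation}).
\end{enumerate}

Several ideas are borrowed. From \cite{BFFP0,BFFP1} we take the division into fixed
and translated leaves, the absence of fixed points in Lemma~\ref{l.sep}, the use of
an attractor between fixed leaves, the change of lift in \S\ref{ss.lift},
Lemmas~\ref{l.sides} and~\ref{l.region}, and the principle that a translation cannot
be repelling at every leaf. Lemma~\ref{l.wall} is a case of the theory of axes in
non-Hausdorff $1$-manifolds \cite{Bar}. The passage from bounded center arcs to a
product structure and a flow follows Bonatti--Wilkinson \cite{BW} and Martinchich
\cite{Mar}. The fixed point argument in Lemma~\ref{l.whole} goes back to Gottlieb
\cite{Got}. Lemma~\ref{l.ladder} is a form of Mitra's ladder construction
\cite{Mit}, and Lemma~\ref{l.shadow} is in the spirit of Handel's global shadowing
\cite{Han}. We prove all these lemmas below.

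\section{General outline}\label{s.outline}

After fixing notation, we describe the regions in which a lift of $f$ translates
leaves. Section~\ref{s.key} gives a criterion for being a discretized Anosov flow,
whose main hypothesis is that there are no such regions. We verify the criterion
for Seifert manifolds in \S\ref{s.seifert} and for hyperbolic manifolds in
\S\ref{s.hyp}.

\subsection{Lifts}
By Mostow rigidity, an iterate of any homeomorphism of a closed hyperbolic
$3$-manifold is homotopic to the identity. So we may assume throughout that $f$ is
homotopic to the identity. Lifting a homotopy to the universal cover $\mt$ gives a
lift $\ft$ which commutes with $\pi_1(M)$.

Fix a finite index subgroup $\Gamma<\pi_1(M)$ preserving orientations of the three
lifted line fields. Replacing $f$ by an iterate, we assume that $\ft$ also
preserves them, and that $\ft$ on stable arcs and $\ft^{-1}$ on unstable arcs
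divide lengths by at least $2$. The coherence of the original map will be recovered
in Lemma~\ref{l.coherent}.

An \emph{admissible lift} is a map $g=\zeta\ft^m$ with $m\geq1$ and $\zeta$ in the
center of $\Gamma$. It commutes with $\Gamma$, so it moves points a bounded
distance. We write $s(x)$ and $u(x)$ for the strong stable and strong unstable
leaves through $x\in\mt$.

\subsection{Branching foliations}
A \emph{branching foliation} is a family of complete immersed $C^1$ surfaces,
called leaves, which cover the manifold and do not topologically cross themselves
or each other. The family is required to be closed under pointed limits.

\begin{teo}[Burago--Ivanov \cite{BI}; see also \cite{HPsurvey}]\label{t.BI}
On $\mt/\Gamma$ there are branching foliations $\cW^{cs}$ and $\cW^{cu}$, tangent
to $E^s\oplus E^c$ and $E^c\oplus E^u$, and invariant under the map induced by
$\ft$. For every small $\varepsilon>0$, each is approximated by a Reebless
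foliation: the tangent planes are $\varepsilon$-close, and the leaves of the
branching foliation are the images of the leaves of the foliation under a map
$\varepsilon$-close to the identity.
\end{teo}

In Theorem~\ref{thmB} we take instead the lifts to $\mt/\Gamma$ of the given
invariant foliations, which are Reebless as well \cite{BI}. The words
\emph{$cs$-leaf} and \emph{$cu$-leaf} always refer to lifted leaves in $\mt$, and
$d_L$ is the path metric of a leaf $L$. Novikov's theorem has the following
standard consequences \cite{BI,HPsurvey}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $cs$-leaf is a properly embedded plane, is a union of stable
leaves, and meets every unstable leaf at most once. The symmetric statement holds
for $cu$-leaves.
\item\label{F2} At a uniform small scale, a leaf of any of these families passes
through a ball in at most one plaque. In particular, a stable or unstable arc of
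diameter at most $R$ has length bounded in terms of $R$. If $\cW^{cs}$ and
$\cW^{cu}$ are foliations, the same is true of arcs in their intersection.
\end{enumerate}
By transversality, if a point is close to a $cs$-leaf, then a short unstable arc
joins it to that leaf, and symmetrically. Every statement about $cs$-leaves has a
counterpart for $cu$-leaves, obtained by replacing $f$ with $f^{-1}$.

We also use the Morse lemma \cite[III.H.1.7]{BH}: in a Gromov hyperbolic geodesic
space, a quasigeodesic stays within a distance of a geodesic with the same
endpoints that depends only on the constants involved.

\subsection{Translation regions}
Let $g$ be an admissible lift, and let $K\geq1$ bound its displacement.

\begin{defi}
A \emph{translation region} for $g$ is a nonempty open $g$-invariant set
$V\subset\mt$, with a locally bounded \emph{height function} $H\colon V\to\ZZ$, such
that:
\begin{enumerate}
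\item the complement of $V$ is a union of $cs$-leaves;
\item each $\Gamma$-translate of $V$ is equal to $V$ or disjoint from it;
\item $H\circ g=H+1$, and for each $\gamma$ in the stabilizer $G<\Gamma$ of $V$, the
function $H\circ\gamma-H$ takes at most two values, which are consecutive.
\end{enumerate}
\end{defi}

Given such a region, let $N$ be the set of points $x$ such that the open unstable
arc of radius $1$ about $x$ lies in $V$. Let $X=\{x: u(x)\subset V\}$.

\begin{lema}\label{l.core}
The sets $X\subset N$ are nonempty, closed and $G$-cocompact. Every compact subset
of $V$ is sent into $N$ by all large powers of $g$. For every $R$, the difference
$|H(x)-H(y)|$ is bounded over all $x,y\in N$ with $d(x,y)\leq R$. The oscillation
of $H$ on an unstable leaf in $X$ is uniformly bounded.
\end{lema}

\begin{proof}
An open unstable arc that meets the complement of $V$ crosses a leaf contained in
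that complement, and then so do all nearby arcs. Hence $N$ is closed. By
transversality, $N$ is at positive distance from the complement of $V$. Distinct
$\Gamma$-translates of $N$ are therefore uniformly separated, so only finitely many
meet a compact fundamental set for $\Gamma$. Thus $N$ is $G$-cocompact.

Since $g$ preserves $V$ and expands unstable arcs, $gN\subset N$, and compact
subsets of $V$ eventually enter $N$. Moreover $X=\bigcap_{n\geq0}g^nN$, which is
nonempty because $N/G$ is compact.

Given $x,y\in N$ with $d(x,y)\leq R$, an element of $G$ moves both into a compact
subset of $N$ depending only on $R$. It changes $H(x)-H(y)$ by at most $1$, and this
gives the bound. Finally, if $x,y$ lie on one unstable leaf in $X$, then
$H(x)-H(y)=H(g^{-n}x)-H(g^{-n}y)$, and $d(g^{-n}x,g^{-n}y)\leq1$ for large $n$.
\end{proof}

\begin{prop}\label{p.notfree}
The stabilizer of a translation region is not a free group. In particular, it is
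neither trivial nor infinite cyclic.
\end{prop}

\begin{proof}
Suppose that $G$ acts freely on a simplicial tree $T$. As $T$ is contractible, there
is a continuous $G$-equivariant map $q\colon\mt\to T$. The closed $K$-neighborhood
$X'$ of $X$ is $G$-cocompact, so there is $C$ such that
\begin{equation}\label{e.fibers}
a,b\in X'\text{ and }q(a)=q(b)\quad\Longrightarrow\quad d(a,b)\leq C.
\end{equation}
Let $x,y$ lie on one unstable leaf in $X$. We join them by two paths in $X'$. The
first is the unstable arc $\sigma$. The second, $\beta$, joins consecutive points of
\[
x,\ g^{-1}x,\ \dots,\ g^{-n}x,\ g^{-n}y,\ \dots,\ g^{-1}y,\ y
\]
by geodesic segments of length at most $K$, for some large $n$.

Each point of the arc $[q(x),q(y)]\subset T$ equals $q(a)=q(b)$ for some
$a\in\sigma$ and $b\in\beta$. By \eqref{e.fibers}, $a$ is within $C+K$ of $g^{-j}x$
or $g^{-j}y$ for some $j\geq0$. Comparing heights by Lemma~\ref{l.core} bounds $j$.
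So $a$ is within a constant $C'$ of $x$ or of $y$, where $C'$ does not depend on
these points.

The connected set $[q(x),q(y)]$ is thus covered by the two compact sets
$q(X\cap\overline B(x,C'))$ and $q(X\cap\overline B(y,C'))$, and it meets both. They
must intersect, so $d(x,y)\leq 2C'+C$. The whole unstable leaf is then bounded,
contrary to \ref{F2}.
\end{proof}

\section{The key proposition}\label{s.key}

In this section $M$ need not be Seifert or hyperbolic. The group $Z$ below is
trivial in the hyperbolic case. In the Seifert case it lets us use different lifts
for the two branching foliations.

\begin{prop}\label{p.key}
Let $Z$ be a normal subgroup of $\pi_1(M)$ contained in the center of $\Gamma$, and
let $g,g'\in Z\ft^m$ with $m\geq1$. Assume that:
\begin{enumerate}
\item $g$ fixes every $cs$-leaf and $g'$ fixes every $cu$-leaf;
\item the leaves are uniformly Gromov hyperbolic, and there is $K$ such that $g$
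moves points at most $K$ inside $cs$-leaves and $g'$ moves points at most $K$ inside
$cu$-leaves;
\item $d(E,\zeta E)>1$ for every $cs$- or $cu$-leaf $E$ and every
$\zeta\in Z\smallsetminus\{1\}$.
\end{enumerate}
Then $f$ is dynamically coherent and $f^m$ is a discretized Anosov flow.
\end{prop}

The hypotheses are unchanged on replacing $(f,g,g')$ by
$(f^{-1},g'^{-1},g^{-1})$, so each lemma below has a symmetric version.

\subsection{Stable leaves as walls}

\begin{lema}\label{l.sep}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $g$ has no fixed point.
\item If a $cu$-leaf meets a stable leaf $s$ at $a$ and meets $gs$ at $b$, then $g=g'$
and $b=ga$.
\item There is $\delta>0$ such that $d(s,gs)\geq\delta$ for every stable leaf $s$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) If $gx=x$, then $g$ preserves $u(x)$. Each point of $u(x)$ is the only
intersection of $u(x)$ with some $cs$-leaf, and is therefore fixed. This
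contradicts expansion.

(b) Call the leaf $F$ and put $\zeta=gg'^{-1}\in Z$. The stable leaf $gs$ meets $F$
at $b$ and meets $gF=\zeta F$ at $ga$. Iterating forward, we get
$d(g^nF,\zeta g^nF)\to0$, so $\zeta=1$. Now $b$ and $ga$ both lie in $gs\cap F$, and
they coincide by \ref{F1}.

(c) By (a) and cocompactness, $d(x,gx)$ has a positive lower bound. Suppose that a
point of $gs$ is very close to $a\in s$, and take a $cu$-leaf through $a$. By
transversality it meets $gs$ at a point very close to $a$. By (b) that point is
$ga$, which contradicts the lower bound.
\end{proof}

\begin{lema}\label{l.wall}
Each $cs$-leaf $L$ contains a closed half-plane $P$, bounded by a stable leaf, with
$gP\subset P$.
\end{lema}

\begin{proof}
Call a subset of $L$ \emph{free} if it is disjoint from its image under $g$. By
Lemma~\ref{l.sep}(c), the union of the stable leaves through a small open disc is
free. By Zorn's lemma there is a maximal set $\Omega\subset L$ which is free, open,
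connected and saturated by stable leaves.

The components of $L\smallsetminus\Omega$ are closed half-planes bounded by stable
leaves. Let $P$ be the one containing $g\Omega$, and $P'$ the one containing
$g^{-1}\Omega$. The open half-plane $Q=L\smallsetminus P$ misses $g\Omega$ and
contains $\Omega$. Since $\Omega\subset gP'$, it follows that $Q\subset gP'$. If
$P\neq P'$, then $gP$ misses $Q$, and we are done.

If $P=P'$, then $Q$ is free, so $Q=\Omega$. The stable leaf $s=\partial\Omega$ is not
fixed by $g$, so it misses the closed saturated set
$g\overline\Omega\cup g^{-1}\overline\Omega$. Take a small disc about a point of $s$
that misses this set. Adding to $\Omega$ the stable leaves through this disc gives a
larger free set, contrary to maximality.
\end{proof}

\subsection{Bounded forward separation}

\begin{lema}\label{l.bounded}
There is $C$ such that, if $x,y$ lie in a $cs$-leaf $L$ and $d_L(x,y)\leq1$, then
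$d_L(g^nx,g^ny)\leq C$ for all $n\geq0$.
\end{lema}

\begin{proof}
Take $P$ from Lemma~\ref{l.wall}, and call the stable leaves $s_k=g^k\partial P$
\emph{walls}. They are nested, so by Lemma~\ref{l.sep}(c) a path of length less than
$\delta$ meets at most one of them. Hence $\bigcap_kg^kP$ and $\bigcup_kg^kP$ are
both open and closed in $L$. The first is empty and the second is $L$. So
$H(p)=\max\{k:p\in g^kP\}$ is defined on all of $L$, and
\begin{equation}\label{e.height}
H\circ g=H+1,\qquad |H(p)-H(p')|\leq 1+d_L(p,p')/\delta .
\end{equation}
The orbit of $p$ passes to the other side of $s_k$ within $|H(p)-k|+1$ steps, forward
or backward. Thus $d_L(p,s_k)\leq K(|H(p)-k|+1)$.

Fix $n$. By these estimates, $g^nx$ and $g^ny$ are at uniformly bounded distance from
points $x'$ and $y'$ of the \emph{same} wall $s_{H(x)+n}$. Consider the sequences
\[
x,\ gx,\ \dots,\ g^nx,\ gx',\ g^2x',\ \dots
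\qquad\text{and}\qquad
y,\ gy,\ \dots,\ g^ny,\ gy',\ g^2y',\ \dots
\]
Both have uniformly bounded steps. In both, the term of index $j$ has height
$H(x)+j$, up to a uniform error. By \eqref{e.height} they are uniform quasigeodesics
in $L$. They start within distance $1$ of each other. They are also asymptotic,
because $x'$ and $y'$ lie on one stable leaf.

By the Morse lemma, $g^nx$ is at uniformly bounded distance from some term of the
second sequence. By \eqref{e.height}, the index of that term differs from $n$ by a
uniformly bounded amount. This bounds $d_L(g^nx,g^ny)$.
\end{proof}

\begin{lema}\label{l.coherent}
The families $\cW^{cs}$ and $\cW^{cu}$ are foliations. Their lifts are invariant under
every bi-Lipschitz homeomorphism of $\mt$ that commutes with $\ft$.
\end{lema}

\begin{proof}
Suppose that distinct $cs$-leaves $L$ and $L'$ meet. Let $x$ be a frontier point of
$L\cap L'$ in $L$. Near $x$ there is a nondegenerate unstable arc $\sigma$ from $L$
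to $L'$. A leaf through an interior point of $\sigma$ crosses neither $L$ nor $L'$.
Its plaque is trapped between theirs, and so contains $x$. By Lemma~\ref{l.bounded},
$g^n\sigma\subset\overline B(g^nx,C)$ for all $n\geq0$. This contradicts \ref{F2}.
So each point lies on exactly one leaf. Closure under limits makes the plaques vary
continuously, and $\cW^{cs}$ is a foliation.

We claim that a compact path $\beta$ lies in a $cs$-leaf if and only if the sets
$\ft^n\beta$, $n\geq0$, have bounded diameter. Since $g$ and $\ft^m$ differ by an
isometry commuting with both, we may test boundedness with $g$. One implication is
Lemma~\ref{l.bounded}. For the other, suppose that $\beta$ is not in a leaf. Then
some subpath in a small foliation box projects along plaques onto a nondegenerate
unstable arc $\sigma$. By Lemma~\ref{l.bounded}, $g^n\sigma$ lies within $C$ of
$g^n\beta$, so the diameter of $g^n\beta$ is unbounded by \ref{F2}.

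This description of the leaves is preserved by the homeomorphisms in the statement.
The argument for $\cW^{cu}$ is symmetric.
\end{proof}

The lemma applies to deck transformations, and to the lift of the map we had before
passing to an iterate. So the foliations descend to $M$, and that map is
dynamically coherent.

\subsection{The flow}
The components of the intersections of $cs$-leaves with $cu$-leaves now form a
foliation of $\mt$ by lines tangent to $E^c$. Write $c(x)$ for the leaf through $x$.

\begin{lema}\label{l.product}
Inside a $cs$-leaf $L$, each center leaf meets each stable leaf exactly once.
\end{lema}

\begin{proof}
They meet at most once by \ref{F1}. Let $y\in s(x)$, and let $\tau$ be a center arc
from $x$ to a point $w$. By Lemma~\ref{l.bounded} and \ref{F2}, the arcs $g^n\tau$,
$n\geq0$, have bounded length. Holonomy along center arcs of bounded length is
defined on stable arcs of a uniform size. For large $n$, the stable arc from $g^nx$
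to $g^ny$ is shorter than this size, so $c(g^ny)$ meets $s(g^nw)$. Hence $c(y)$ meets
$s(w)$.

Thus two center leaves of $L$ that meet a common stable leaf meet exactly the same
stable leaves. The stable saturations of the center leaves therefore partition $L$
into open sets, and $L$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.key}]
By Lemma~\ref{l.product}, $c(x)$ meets $s(gx)$. Apply Lemma~\ref{l.sep}(b) to the
$cu$-leaf through $x$. It gives $g=g'$ and $gx\in c(x)$.

For $\gamma\in\pi_1(M)$, the commutator $\gamma g\gamma^{-1}g^{-1}$ belongs to $Z$. By
Lemma~\ref{l.coherent} it fixes every $cs$-leaf, so it is trivial by hypothesis~(iii).
Thus $g$ commutes with all of $\pi_1(M)$.

Orient the center direction at $x$ towards $gx\neq x$, and let $t(x)>0$ be the length
of the center arc from $x$ to $gx$. Nearby center leaves follow this arc, and by
\ref{F2} they pass only once near $gx$. So the orientation and the function $t$ are
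continuous. Both are $\pi_1(M)$-invariant. The unit speed flow along center leaves
therefore descends to a flow $\Phi$ on $M$, with $f^m(x)=\Phi_{t(x)}(x)$.

It remains to check the Anosov conditions. Let $c,c'$ be distinct center leaves in a
$cs$-leaf, and let $x\in c$. By Lemma~\ref{l.product}, stable arcs define a
homeomorphism $c\to c'$. It commutes with $g$, and so it preserves orientation. The
lengths of these stable arcs are bounded over the center arc $[x,gx]$, and $g$
divides them by at least $2$. The forward images of $[x,gx]$ cover the forward ray
of $x$. Hence $c$ and $c'$ are forward asymptotic.

If instead a backward ray of $c$ stayed $\varepsilon$-close to $c'$, with
$\varepsilon$ uniformly small, then the stable arc from $g^{-n}x$ to $c'$ would be
short for all large $n$. But it is the image under $g^{-n}$ of the nondegenerate
stable arc from $x$ to $c'$, so its length tends to infinity. The conditions for
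$cu$-leaves are symmetric.
\end{proof}

\section{Seifert manifolds}\label{s.seifert}

Let $f$ be as in Theorem~\ref{thmA}. The $n$th image under $\ft$ of a unit unstable
arc has length at least $2^n$ and lies in a ball of radius $O(n)$. By \ref{F2},
$\pi_1(M)$ cannot have polynomial growth, so the base orbifold is hyperbolic. We
choose $\Gamma$ so that $\mt/\Gamma$ is an oriented circle bundle over a closed
oriented hyperbolic surface $\Sigma$. Let $z\in\Gamma$ be the class of the fiber. It
is central in $\Gamma$, and each of its powers generates a normal subgroup of
$\pi_1(M)$.

\subsection{Horizontal leaves}
As in \cite{BFFP0}, we start from the following result.

\begin{teo}[Hammerlindl--Potrie--Shannon \cite{HPS}; see also \cite{HPhor}]
\label{t.hor}
Suppose that an oriented circle bundle over a closed oriented surface of genus at
least $2$ carries a partially hyperbolic diffeomorphism which is homotopic to the
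identity and preserves orientations of its three line fields. Then the Euler number
of the bundle is nonzero, and the approximating foliations of Theorem~\ref{t.BI} are
isotopic to foliations transverse to the fibers.
\end{teo}

The lifted leaves of a foliation transverse to the fibers are graphs over
$\widetilde\Sigma=\HH^2$. Each $cs$-leaf is $\varepsilon$-close to a lifted leaf of
the approximating foliation, and by \ref{F2} the two are uniformly quasi-isometric.
Hence:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The projection $\mt\to\HH^2$ is a uniform quasi-isometry on every
$cs$-leaf.
\item\label{S2} The open sides of each $cs$-leaf $L$ can be labelled $L^+$ and $L^-$
so that, for every compact $B$, we have $z^{\pm n}B\subset L^\pm$ for large $n$.
\end{enumerate}
Leaves do not cross, so by \ref{S2} the sides $L^-$ are nested. We order the leaves by
inclusion of these sides. This total order is preserved by $\Gamma$ and $\ft$, and
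$zL>L$.

A bounded increasing sequence $L_n$ has a supremum $L$, with $L^-=\bigcup_nL_n^-$.
Indeed, let $L$ be a pointed limit of the $L_n$ at a boundary point of that union. By
\ref{S1}, the points of $L_n$ in any compact set approach $L$, so each point of
$L^\pm$ eventually lies in $L_n^\pm$. The same holds for decreasing sequences, with
the sides exchanged.

\subsection{Choosing the lift}\label{ss.lift}

\begin{lema}\label{l.rational}
Some admissible lift fixes a $cs$-leaf.
\end{lema}

\begin{proof}
An order preserving bijection $\phi$ of the set of leaves that commutes with $z$ has a
translation number
\[
\tau(\phi)=\lim_{n\to\infty} k_n/n,\qquad\text{where }
z^{k_n}L\leq\phi^nL<z^{k_n+1}L .
\]
As for lifts of circle homeomorphisms, $\tau$ is monotone and is additive on
commuting pairs. If $\tau(\phi)>0$, then $\phi$ moves every leaf up. If
$\tau(\phi)=0$, then its orbits are bounded and monotone, so it fixes a leaf. It is
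therefore enough to show that $\tau(\ft)$ is rational.

Suppose not. Then $\tau$ takes a dense set of values on $\langle z,\ft\rangle$, a group
which commutes with $\Gamma$. Given $\gamma_1,\gamma_2\in\Gamma$, choose $\psi_i$ in this
group with $\tau(\psi_i)$ slightly larger than $\tau(\gamma_i)$. Then
$\gamma_iL<\psi_iL$ for all $L$, and so
$\tau(\gamma_1\gamma_2)\leq\tau(\psi_1)+\tau(\psi_2)$. Arguing likewise from below, we see
that $\tau$ is a homomorphism on $\Gamma$, with $\tau(z)=1$. But the Euler number is
nonzero, so a nontrivial power of $z$ is a product of commutators. This is a
contradiction.
\end{proof}

\begin{lema}\label{l.all}
An admissible lift $g$ that fixes one $cs$-leaf fixes all of them.
\end{lema}

\begin{proof}
Suppose that $gL>L$; the case $gL<L$ is the same with the order reversed. The
$z$-translates of a fixed leaf are fixed, so they bound the orbit of $L$ on both
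sides. The infimum $L_0$ and supremum $L_1$ of this orbit are fixed leaves, and no leaf
strictly between them is fixed. Put
\[
V=L_0^+\cap L_1^-,\qquad H(x)=\max\{n: x\notin(g^nL)^-\}.
\]
This is a translation region. Indeed, $H$ is finite and locally bounded on $V$ by the
description of suprema and infima above. A point outside $V$ lies on a leaf that is at
most $L_0$ or at least $L_1$, and such a leaf misses $V$. If $\gamma V$ meets $V$, then the
order intervals $(L_0,L_1)$ and $(\gamma L_0,\gamma L_1)$ overlap. They are maximal
intervals of moving leaves, so they coincide. In that case
$g^kL\leq\gamma L<g^{k+1}L$ for some $k$, and $H\circ\gamma-H$ takes values in
$\{k,k+1\}$.

The stabilizer $G$ of $V$ preserves $L_0$. So it meets $\langle z\rangle$ trivially and
embeds in $\pi_1(\Sigma)$. If the image had finite index, then by \ref{S1} the quotient
$L_0/G$ would be a closed surface of negative Euler characteristic. This is impossible,
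since it carries the line field $E^s$. Thus $G$ is a subgroup of infinite index in a
surface group, so it is free. This contradicts Proposition~\ref{p.notfree}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Fix a $cs$-leaf $L$, and a compact set $B$ whose $\Gamma$-translates cover $\mt$. By
\ref{S2}, the $2$-neighborhood of $B$ lies between $z^{-j}L$ and $z^jL$ for some $j$.
Consequently $d(E,z^kE)>1$ for every $cs$-leaf $E$ and all $|k|\geq2j$. The same holds
for $cu$-leaves, after increasing $j$. Let $Z=\langle z^{2j}\rangle$.

By Lemmas~\ref{l.rational} and~\ref{l.all} and their symmetric versions, one admissible
lift fixes all $cs$-leaves and another fixes all $cu$-leaves. Suitable powers $g$ and $g'$
of these lie in a common coset $Z\ft^m$. By \ref{S1}, the leaves are uniformly Gromov
hyperbolic, and bounded displacement in $\mt$ implies bounded displacement inside the
leaves. Proposition~\ref{p.key} applies. \qed

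\section{Hyperbolic manifolds}\label{s.hyp}

Let $f$ be as in Theorem~\ref{thmB}. Now $\mt=\HH^3$, and $\cW^{cs}$ is a cooriented
foliation of $\mt/\Gamma$. Let $K\geq1$ bound the displacement of $\ft$.

A compact leaf would be a torus, since it carries $E^s$, and would be incompressible
by Novikov's theorem. So there is none, and the foliation is taut: any two leaves in
$\mt/\Gamma$ are joined by a positively oriented transversal. We use the following
consequence of Candel's uniformization theorem.

\begin{teo}[\cite{Can}, {\cite[Chapter 7]{Cal}}]\label{t.candel}
The leaves of a cooriented taut foliation of a closed orientable hyperbolic
$3$-manifold carry complete hyperbolic metrics that vary continuously from leaf to
leaf.
\end{teo}

For leaves that are only $C^1$, one first smooths the leaves by a homeomorphism
\cite{Cal01}. By compactness, these metrics on the lifted leaves are uniformly
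quasi-isometric to the induced ones. In this section, geodesics in a leaf $L$ refer to
the hyperbolic metric, and $\partial L$ is its circle at infinity. We also need one
elementary fact about true foliations.
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} If $x_k,y_k$ lie in a common leaf and converge to points $x,y$ of a
common leaf, then the leafwise distances from $x_k$ to $y_k$ are bounded.
\end{enumerate}
To see this, push a leafwise path from $x$ to $y$ into the leaf of $x_k$. By \ref{F2} it
ends in the plaque of $y_k$.

\subsection{A moving leaf forces a translation}

\begin{lema}\label{l.sides}
Each side of each $cs$-leaf contains arbitrarily large balls. In particular, it meets
its image under $\ft$.
\end{lema}

\begin{proof}
Let $L^+$ be the positive side of $L$, and put $r(L)=\sup_{x\in L^+}d(x,L)$. This is
$\Gamma$-invariant and does not increase along positive transversals. By tautness it is
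a constant $r$. Suppose that $r<\infty$.

Choose $x_k\in L^+$ and nearest points $y_k\in L$ with $d(x_k,y_k)\to r$. Choose
$\gamma_k\in\Gamma$ so that, along a subsequence, $\gamma_kx_k\to x$ and $\gamma_ky_k\to y$.
On a transversal through $y$, take a leaf $E$ below $y$ and a leaf $E'$ below $E$. For large
$k$ we have $(\gamma_kL)^+\subset E^+$. So the closed ball $\overline B(x,r)$ lies in
$\overline{E^+}\subset E'^+$. Hence $r(E')>r$, a contradiction. Negative sides are treated
in the same way.
\end{proof}

\begin{lema}\label{l.region}
A $cs$-leaf $L$ that is not fixed by $\ft$ lies in a connected translation region $V$ for
$\ft$. The set $V$ is a union of leaves, its leaf space is a line on which $\ft$ acts as a
translation, and $H$ is constant on leaves and monotone on this line.
\end{lema}

\begin{proof}
Let $P$ be the closed side of $L$ that contains $\ft L$. The side of $\ft L$ not containing
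$L$ lies in $P$. By Lemma~\ref{l.sides} it is not the image of $\mt\smallsetminus P$, so
$\ft P\subset\operatorname{int}P$. Put
\[
S_n=\ft^nP\smallsetminus\ft^{n+1}P,\qquad V=\bigcup_{n\in\ZZ} S_n,\qquad H|_{S_n}=n .
\]
The set $V$ is open, connected, invariant and saturated, and it contains no fixed leaf.

Each boundary leaf of $V$ has a side disjoint from $V$. These sides are pairwise disjoint
and are permuted by $\ft$. By Lemma~\ref{l.sides}, every boundary leaf is fixed. So $V$ is a
component of the union of the moving leaves, and its $\Gamma$-translates are equal to it or
disjoint from it.

A leaf in the interior of $S_n$ separates $\ft^nL$ from $\ft^{n+1}L$. Otherwise one of its
sides would lie in $S_n$, which is disjoint from its image. So the leaves of $V$ are linearly
ordered by separation, and they form a line translated by $\ft$. The stabilizer of $V$
commutes with this translation, so it preserves the orientation of the line. The condition on
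$H\circ\gamma-H$ follows as in Lemma~\ref{l.all}.
\end{proof}

\begin{lema}\label{l.whole}
The region $V$ is all of $\mt$.
\end{lema}

\begin{proof}
Suppose not, and take $G$, $N$ and $X$ as in Lemma~\ref{l.core}. We show that $G$ is
infinite cyclic, contrary to Proposition~\ref{p.notfree}.

First, $G$ is finitely generated. Fix $x\in X$. For $\gamma\in G$, some power $\ft^n$ sends a
path in $V$ from $x$ to $\gamma x$ into $N$. Together with the orbits of $x$ and $\gamma x$ up to
time $n$, this gives a chain in $N$ from $x$ to $\gamma x$ with steps at most $K$. Let
$B\subset N$ be compact, with $x\in B$ and $GB=N$. Then $G$ is generated by the finitely many
elements $\alpha$ with $d(B,\alpha B)\leq K$.

The set $V$ is a piece of $\HH^3$ cut off by disjoint properly embedded planes, so it is
contractible and irreducible. The quotient $V/G$ is not compact, as $V\neq\mt$. By Scott's core
theorem \cite{Sco}, it deformation retracts onto a compact irreducible $3$-manifold $Y$ with
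nonempty boundary. Lift the retraction to a $G$-equivariant map $r\colon V\to\widetilde Y$.

By cocompactness, $|H\circ r-H|$ is bounded on $N$. For large $n$ we have
$\ft^n\widetilde Y\subset N$, so the map
\[
\phi=r\circ\ft^n\colon\widetilde Y\to\widetilde Y
\]
strictly increases $H$. In particular it has no fixed point. On the other hand, $\phi$ commutes
with $G$ and $\widetilde Y$ is contractible, so $\phi$ is equivariantly homotopic to the identity.
The index of the fixed point class determined by a lift is a homotopy invariant
\cite[Chapter~I]{Jia}, and for the identity of $\widetilde Y$ it is $\chi(Y)$. Hence $\chi(Y)=0$.

So $\chi(\partial Y)=0$. As $Y$ is orientable, irreducible and not a ball, its boundary consists
of tori. They are compressible, because $\Gamma$ contains no $\ZZ^2$. Therefore $Y$ is a solid
torus, and $G\cong\ZZ$.
\end{proof}

\subsection{There is no translation}\label{ss.translation}
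Assume in this subsection that some $cs$-leaf is not fixed. Then the whole leaf space is a line
translated by $\ft$, and $N=X=\mt$. By Lemma~\ref{l.core} there is $A$ with
\begin{equation}\label{e.lip}
|H(x)-H(y)|\leq A\,d(x,y)+A\qquad\text{for all }x,y\in\mt .
\end{equation}
Following the orbit of $x$ until it passes a leaf $L$ gives
\begin{equation}\label{e.near}
d(x,L)\leq K\,(|H(x)-H(L)|+1).
\end{equation}
Since the leaf space is Hausdorff, \ref{F3} and cocompactness show that the leaves are
\emph{uniformly proper}: the leafwise distance between two points of a leaf is bounded in terms
of their distance in $\mt$.

Write $h=\ft^{-1}$. A \emph{$C$-descent} is a sequence $(x_n)_{n\geq0}$ such that
$d(x_n,x_{n+1})\leq C$ and $x_n\in h^nL$, where $L$ is the leaf of $x_0$. By \eqref{e.lip} it is a
quasigeodesic of $\HH^3$, with constants depending only on $C$. So it has an endpoint in
$\partial\HH^3$. Let $D(a,C)$ be the set of initial points of $C$-descents ending at $a$. The
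backward orbit of $x$ is a $K$-descent, and we call its endpoint $e(x)$. The map $e$ is constant on
unstable leaves. We record four properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $C$-descents converge termwise, the limit is a $C$-descent and the endpoints
converge. So $\{(x,a):x\in D(a,C)\}$ is closed. It is also $\Gamma$-invariant.
\item\label{D2} Two descents $(x_n)$ and $(y_n)$ have the same endpoint if and only if
$d(x_n,y_n)$ is bounded.
\item\label{D3} For a leaf $L$, the only possible accumulation point of $D(a,C)\cap L$ in
$\partial\HH^3$ is $a$.
\item\label{D4} If $x\in D(a,C)$ and $|H(x)-H(L)|\leq R$, then $x$ is within $R'=K(R+1)$ of a point
of $D(a,C+2R')\cap L$.
\end{enumerate}
The first two follow from the Morse lemma, using \eqref{e.lip} to match the indices in \ref{D2}.
For \ref{D3}, suppose that points of $D(a,C)\cap L$ converge to $b\in\partial\HH^3\smallsetminus\{a\}$.
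Their descents to $a$ all meet a fixed ball. By \eqref{e.lip} they do so within a bounded number of
steps, so the points were bounded, which is absurd. For \ref{D4}, move the $n$th term of the descent
into $h^nL$ using \eqref{e.near}.

Let $\Theta_L(a,C)$ be the set of accumulation points of $D(a,C)\cap L$ in the circle $\partial L$.
The map $h$ is a uniform quasi-isometry between leaves, so it extends to their circles. For a
$C$-descent $(x_n)$, the points $hx_0$ and $x_1$ are at uniformly bounded leafwise distance. Hence
\begin{equation}\label{e.theta}
h\,\Theta_L(a,C)\subset\Theta_{hL}(a,C).
\end{equation}

\begin{lema}\label{l.ladder}
For each $C$ there is $C'\geq K$ with the following property, for all $a$ and $L$. A geodesic of
$L$ joining two points of $D(a,C)\cap L$, or two points of $\Theta_L(a,C)$, lies in $D(a,C')$.
\end{lema}

\begin{proof}
Let $(x_n)$ and $(y_n)$ be $C$-descents from $L$ to $a$. Let $I_n$ be the geodesic segment of $h^nL$
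from $x_n$ to $y_n$. Then $hI_n$ is a uniform quasigeodesic of $h^{n+1}L$. By uniform properness, its
endpoints are uniformly close in that leaf to those of $I_{n+1}$. By the Morse lemma, each point of
$I_n$ is therefore within a uniform distance $C'\geq K$ of $I_{n+1}$ in $\mt$.

So each point of $I_0$ starts a $C'$-descent $(w_n)$ with $w_n\in I_n$. The segments $I_n$ have bounded
length, by \ref{D2} and uniform properness. Hence $(w_n)$ ends at $a$. The statement for ideal points
follows by taking limits and using \ref{D1}.
\end{proof}

\begin{lema}\label{l.theta}
No set $\Theta_L(a,C)$ contains an arc. On the other hand, there is $a\in\partial\HH^3$ such that, for
every leaf $L$, the set $\Theta_L(a,C)$ has at least two points for some $C=C(L)$.
\end{lema}

\begin{proof}
If $\Theta_L(a,C)$ contains an arc, then $D(a,C')$ contains a half-plane of $L$ by
Lemma~\ref{l.ladder}. So it contains arbitrarily large discs of $L$. Move their centers into a compact
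set by $\Gamma$ and pass to a limit. By \ref{D1}, an entire leaf $E$ lies in some $D(a',C')$. By
\ref{D3}, the limit set of $E$ in $\partial\HH^3$ is $\{a'\}$. All leaves are at finite Hausdorff distance
from $E$, by \eqref{e.near}. So $\Gamma$ fixes $a'$, which is impossible.

For the second assertion, take an unstable leaf. It is unbounded, it lies in some $D(b,K)$, and $H$ is
bounded on it by Lemma~\ref{l.core}. By \ref{D4}, the set $D(b,C)\cap L_0$ is unbounded for some $C$ and
some leaf $L_0$. By Lemma~\ref{l.ladder}, $D(b,C')$ contains arbitrarily long geodesic segments of $L_0$.
Move their midpoints into a compact set by $\Gamma$ and pass to a limit. We obtain a point $a$ and a
complete geodesic $\ell$ of a leaf $E$, with $\ell\subset D(a,C')$.

Let $L$ be any leaf. By \eqref{e.near} and uniform properness, a nearest point map $E\to L$ is a
quasi-isometry. By \ref{D4}, it sends $\ell$ to a quasigeodesic at bounded distance from
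$D(a,C'')\cap L$, for some $C''$. The two ends of this quasigeodesic belong to $\Theta_L(a,C'')$.
\end{proof}

\begin{lema}\label{l.shadow}
For this point $a$, every $cs$-leaf $L$ contains a point $x$ with $e(x)=a$.
\end{lema}

\begin{proof}
Take distinct $\theta,\theta'\in\Theta_L(a,C)$, and take $C'$ from Lemma~\ref{l.ladder}. By
Lemma~\ref{l.theta}, each of the two arcs of $\partial L\smallsetminus\{\theta,\theta'\}$ contains a point
outside $\Theta_L(a,C')$. Let $\beta$ be the geodesic of $L$ joining two such points, one in each arc. Then
$\beta\cap D(a,C')$ is compact.

For each $n$, the ends of $h^n\beta$ separate $h^n\theta$ from $h^n\theta'$. So $h^n\beta$ meets the geodesic
joining these two points, say at $h^np_n$ with $p_n\in\beta$. That geodesic lies in $D(a,C')$, by
\eqref{e.theta} and Lemma~\ref{l.ladder}. Following the orbit of $p_n$ for $n$ steps, and then a descent from
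$h^np_n$, gives a $C'$-descent from $p_n$ to $a$.

In particular, all the $p_n$ lie in the compact set $\beta\cap D(a,C')$. A subsequence converges to a point
$x$. The corresponding descents converge termwise to the backward orbit of $x$, so $e(x)=a$ by \ref{D1}.
\end{proof}

\begin{prop}\label{p.fixall}
The lift $\ft$ fixes every $cs$-leaf.
\end{prop}

\begin{proof}
Otherwise the preceding lemmas apply. The set $e^{-1}(a)$ meets every leaf, and it is a union of unstable
leaves. Unstable arcs project to intervals in the leaf space. By compactness, finitely many bounded open
unstable arcs $\sigma_1,\dots,\sigma_k\subset e^{-1}(a)$ project onto a connected set containing an interval
$[L,\ft L]$.

The lengths of the arcs $h^n\sigma_i$ tend to $0$, and their mutual distances are bounded by \ref{D2}. So there
are $\gamma_n\in\Gamma$ such that, along a subsequence, each $\gamma_nh^n\sigma_i$ converges to a point. If the
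projections of two arcs overlap, their limit points lie in the same leaf, because the leaf space is Hausdorff.
Hence all the limit points lie in one leaf $E$.

It follows that $\gamma_nh^nL\to E$, and also that $\ft(\gamma_nh^nL)=\gamma_nh^n\ft L\to E$. Thus $\ft E=E$,
although $\ft$ is a translation.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By Proposition~\ref{p.fixall} and its symmetric version, $\ft$ fixes all $cs$-leaves and all $cu$-leaves. By
\ref{F3} and cocompactness, it moves points a uniformly bounded distance inside them. The leaves are uniformly
Gromov hyperbolic by Theorem~\ref{t.candel}. So Proposition~\ref{p.key} applies, with $Z=\{1\}$ and
$g=g'=\ft$. \qed

\section{Scope of the method}

\subsection{Without coherence}
In Proposition~\ref{p.key}, coherence is a conclusion. In the last step of Proposition~\ref{p.fixall} it is an
essential hypothesis: for a branching foliation, an arc could shrink to a point while the leaves through it remain
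distinct and merge at that point. So our argument does not decide whether the incoherent double translations of
\cite{BFFP2} exist on hyperbolic manifolds.

\subsection{Other manifolds}
Propositions~\ref{p.notfree} and~\ref{p.key} make no assumption on the geometric type of $M$. That assumption is
used to obtain hyperbolic leaves, to show that a proper translation region has free stabilizer, and to handle a
translation of the whole leaf space. We have not carried out these steps for manifolds with a nontrivial torus
decomposition, where such a stabilizer could contain $\ZZ^2$.

\end{document}
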